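\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\title{Liouville quantum gravity on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the partition function of Liouville quantum gravity, integrated over moduli space, is finite. We treat the annulus and every bordered or non-orientable surface of negative Euler characteristic, for all matter central charges $c_m\le 1$ and all non-negative cosmological constants. If the bulk constant is positive, the integral converges for $c_m<1$. At $c_m=1$ it converges exactly when the surface is orientable and each boundary component carries a marked point. Both facts follow from an estimate of the integrand that is sharp up to bounded factors. If the bulk constant vanishes, a topological threshold appears: for a sphere with $b$ holes and positive boundary constants, the integral converges if and only if $b<1+4/\gamma^2$. The proofs reduce the Liouville field on a degenerating surface to Brownian motion on a graph.
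\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks for which surfaces and which parameters Liouville quantum gravity (LQG) has a finite partition function. In the picture of Polyakov \cite{Pol}, extended to bordered surfaces in \cite{Alv}, a random metric consists of a random conformal structure and a random conformal factor. The conformal factor is governed by Liouville quantum field theory (LQFT). This theory has been built with probabilistic tools on the sphere \cite{DKRV}, the disk \cite{HRV}, the tori \cite{DRV}, closed surfaces of higher genus \cite{GRV}, the annulus \cite{Rem} and general bordered surfaces \cite{Wu1}. The law of the conformal structure is given by an integral over a non-compact moduli space, and it exists only if that integral converges.

Let us describe the integral. Let $\Sigma$ be a compact connected surface with Euler characteristic $\chi$ and boundary components $\partial_1\Sigma,\dots,\partial_b\Sigma$. We assume that $\Sigma$ is an annulus, or that $\chi<0$ and $\Sigma$ is bordered or non-orientable. Set
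\[
\gamma\in(0,2],\qquad Q=\frac\gamma2+\frac2\gamma,\qquad c_m=25-6Q^2\le1 .
\]
A field $\phi$ on $\Sigma$ formally defines an area $A=\int_\Sigma e^{\gamma\phi}$ and lengths $L_i=\int_{\partial_i\Sigma}e^{\gamma\phi/2}$. We fix cosmological constants $\mu,\mu_1,\dots,\mu_b\ge0$, not all zero, and a set $I\subset\{1,\dots,b\}$ of boundary components that carry one marked point each. The partition functions of LQFT and LQG are formally
\begin{align}
\Pi&=\int \prod_{i\in I}L_i\;\exp\Big(-\frac1{4\pi}\int_\Sigma(|\partial^g\phi|^2+QR_g\phi)\,d\lambda_g-\mu A-\sum_i\mu_iL_i\Big)D\phi,\label{formal}\\
\Z_{LQG}&=\int_{\mathcal M}\Z_{Ghost}\,\Z_{Matter}\,\Pi\;D\tau .\label{ZLQG}
\end{align}
Here $\mathcal M$ is the moduli space, and $\Z_{Matter}=\Z_{GFF}^{c_m}$ is a power of the partition function of the Gaussian free field (GFF), as in \cite{Rem,GRV}. For the annulus we assume $I\neq\emptyset$, which is the Seiberg bound needed for $\Pi$ to be finite.

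Remy \cite{Rem} proved that $\Z_{LQG}<\infty$ for the annulus with one marked point, $\gamma<2$ and $\mu_1=\mu_2>0$. For $\gamma<2$ the annulus has since been solved. Wu \cite{Wu2} computed $\Z_{LQG}$, and Ang, Remy and Sun \cite{ARS} identified the law of the modulus of the Brownian annulus. We claim nothing new in that case. Guillarmou, Rhodes and Vargas \cite{GRV} proved convergence on closed orientable surfaces of genus at least two, for all $\gamma\le2$. On general bordered surfaces, the conformal bootstrap of \cite{GRW} expresses LQFT correlations at fixed moduli, for $\gamma<\sqrt2$ when $\mu>0$ and for $\gamma<2$ when $\mu=0$. Planar surfaces with several holes, cut out by a conformal loop ensemble, are studied in \cite{SWX}. To our knowledge the convergence of \eqref{ZLQG} was not known on bordered surfaces with $\chi<0$, on non-orientable ones, or on the annulus at $\gamma=2$.

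We give a necessary and sufficient condition in all these cases (Theorem \ref{main}). It involves the set $J=\{i:\mu_i>0\}$ and the exponent
\begin{equation}\label{nu}
\nu=|J|+\frac12|I\setminus J|-\frac Q\gamma\,(\chi+|J|).
\end{equation}
\begin{itemize}
\item For $\mu>0$, $\Z_{LQG}$ is finite if and only if either $\gamma<2$, or $\Sigma$ is orientable and every boundary component is marked.
\item For $\mu=0$, $\Z_{LQG}$ is finite if and only if $\nu<0$.
\item For $\gamma<2$, $\Z_{LQG}=\mu^{-\max(\nu,0)+o(1)}$ as $\mu\to0$.
\end{itemize}
Thus two natural extensions of the known results are false. The convergence at $c_m=1$ found in \cite{GRV} fails as soon as there is an unmarked boundary or a crosscap. The convergence at $\mu=0$ found in \cite{Rem} fails in positive orientable genus, and also on a pair of pants when $\gamma\ge\sqrt2$. For $\mu>0$ we moreover determine the integrand of \eqref{ZLQG} up to bounded factors on the whole of $\mathcal M$ (Theorem \ref{density}).

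The idea that the field behaves like Brownian motion in a thin neck, and that the Liouville potential then gives a polynomial gain at $c_m=1$, is due to \cite{GRV}. That work uses hyperbolic metrics and estimates on their Green functions. We use metrics with flat necks instead, and split the field exactly into a free field on a graph and an independent remainder which is of order one everywhere. This is a global form of the radial decomposition of \cite{DMS}. It treats cylinders, strips and crosscaps together, and it gives lower bounds as well as upper bounds.

Section \ref{sec2} describes the moduli space, the splitting of the field and the estimates on Gaussian multiplicative chaos. Section \ref{sec3} defines $\Pi$ and bounds it from both sides. Section \ref{sec4} performs the integration over $\mathcal M$. The appendix contains the Brownian estimates and the asymptotics of the determinants. We do not compute the value of $\Z_{LQG}$, and we do not prove the conjectured convergence of random maps.

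Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants that do not depend on the point of $\mathcal M$. We write $x^\pm=\max(\pm x,0)$.

\section{Gaussian free field and Gaussian multiplicative chaos}\label{sec2}

\subsection{Geometric background}\label{geom}

A conformal structure on $\Sigma$ makes its double $\hat\Sigma$ a closed connected Riemann surface with an antiholomorphic involution $\sigma$, and $\Sigma=\hat\Sigma/\sigma$. We only use metrics $g$ that lift smoothly to $\hat\Sigma$, so that $\partial\Sigma$ is geodesic. We write $R_g$ for the scalar curvature, and $\lambda_g$, $\lambda_{\partial g}$ for area and boundary length. In $\mathcal M$ the boundary components are labelled.

Suppose first that $\chi<0$. The space of stable curves with an antiholomorphic involution is compact, and near each such curve it is described by the $\sigma$-invariant values of plumbing coordinates $(\zeta,q)$; see \cite{Sep,Liu,Mas}. The parameter $\zeta$ moves the complex structure away from the nodes, and each node $zz'=0$ is replaced by $zz'=q$. We choose invariant metrics that depend smoothly on $\zeta$ and equal $|dz/z|^2$ and $|dz'/z'|^2$ near the nodes. Each node then opens into a flat cylinder of circumference $2\pi$ and length $\ln(1/|q|)+O(1)$. In the quotient there are three possibilities.
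\begin{itemize}
\item Two nodes exchanged by $\sigma$ give a cylinder, with a length and a twist.
\item A node with $\sigma(z,z')=(\bar z,\bar z')$ has real $q$ and gives a strip of width $\pi$, whose sides lie in $\partial\Sigma$.
\item A node with $\sigma(z,z')=(\bar z',\bar z)$ has real $q$ and gives a cylinder of half the length. It ends on a boundary circle if $q>0$ and on a crosscap if $q<0$. We cut off its last unit of length and call that part a \emph{cap}.
\end{itemize}

Hence $\mathcal M$ is covered by finitely many \emph{regions} of the following form. There is a connected graph $\Gamma=(V,E)$, possibly with loops and multiple edges. Each vertex $v$ stands for a connected \emph{piece} $\Sigma_v$, which ranges over a compact family. Each edge $e=(e^-,e^+)$ stands for a flat \emph{tube} of length $t_e$, attached to flat unit collars of the pieces. A tube is a cylinder, in which case we set $w_e=1$, or a strip, in which case $w_e=\frac12$. The parameters are the lengths $t_e\ge t_0$, where we may assume $t_0\ge20$, and a point $\zeta$ of a compact box that now includes the twists. They represent each point of $\mathcal M$ a bounded number of times. We set
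\[
\chi_v=\frac1{4\pi}\int_{\Sigma_v}R_g\,d\lambda_g,\qquad \Psi=\sum_{T}\prod_{e\notin T}t_e,
\]
where $T$ runs over the spanning trees of $\Gamma$. By Gauss--Bonnet, $\chi_v$ is the Euler characteristic of $\Sigma_v$ minus half the number of strip ends attached to it. So $\sum_v\chi_v=\chi$, caps have $\chi_v=0$, and by stability all other pieces have $\chi_v<0$.

For the annulus $\{1\le|z|\le\tau\}$ we use flat metrics and three regions, in which all $\chi_v$ vanish. For large $\tau$ it consists of two caps joined by a cylinder. For $\tau$ in a compact subset of $(1,\infty)$ it is a single piece. For $\tau$ close to $1$ we rescale it to width $\pi$, and view it as a rectangle of length $2$ closed up by a strip of length $t=2\pi^2/\ln\tau-2$. We call this last region the \emph{thin annulus}.

A cap is \emph{free} if it contains a crosscap or an unmarked boundary component. No tube joins two free caps. We put
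\[
\theta_e=\tfrac12\ \text{ if $e$ ends on a free cap},\qquad \theta_e=\tfrac32\ \text{ otherwise.}
\]

A \emph{cell} is a piece, or a unit segment of a tube at integer distance from one of its ends. A \emph{disk} $D$ is a conformal embedding either of the unit disk $\D$ into the interior of $\Sigma$, or of the upper half-disk $\D_+$ with its diameter sent into $\partial\Sigma$. We write $rD$ for the image of $r\D$ or $r\D_+$. Since the local geometry ranges over a compact family, we can fix a family of disks with uniformly bounded conformal factors, such that the sets $\frac14D$ cover $\Sigma$ and each cell meets boundedly many disks. We take their diameters below a small constant $r_0$. Then half-disks on distinct boundary components are disjoint, every boundary arc of a piece contains the diameter of a half-disk, and every cell contains a disk at distance more than $r_0$ from $\partial\Sigma$.

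\subsection{Gaussian free field}

Let $H$ be the space $H^1(\Sigma)/\R$ with the norm $\|f\|^2=\frac1{2\pi}\int|\partial^gf|^2d\lambda_g$. The Neumann GFF $X$ is the standard Gaussian on $H$. We put $\phi=X+c$, with $c$ distributed according to Lebesgue measure. The resulting measure does not depend on how the additive constant of $X$ is fixed.

Let $H_\Gamma\subset H$ consist of the functions that are constant on each piece and depend only on the longitudinal coordinate $s$ in each tube. Projecting on $H_\Gamma$ and on $H_\Gamma^\perp$ gives
\begin{equation}\label{split}
\phi=Y+\psi
\end{equation}
with $Y$ and $\psi$ independent. We give the Lebesgue mode to $Y$. We normalize $\psi$ to have mean zero on a fixed disk $D_0$, contained in a piece and at distance more than $r_0$ from $\partial\Sigma$.

On $H_\Gamma$ the squared norm is $\sum_ew_e\int_0^{t_e}f'(s)^2ds$. So $Y$ is distributed according to $\mathcal N^{-1}\mathbf Q$, where $\mathbf Q$ is the following measure. The values $y_v$ of $Y$ on the pieces have density
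\[
\prod_{e}p_e(t_e;y_{e^+}-y_{e^-}),\qquad p_e(t;y)=\sqrt{\frac{w_e}{2\pi t}}\;e^{-w_ey^2/2t},
\]
with respect to Lebesgue measure on $\R^V$. Given these values, $Y$ is an independent Brownian bridge in each tube, with variance $1/w_e$ per unit length. The constant $\mathcal N$ is the integral of this density with one $y_v$ held fixed. The matrix-tree theorem gives
\begin{equation}\label{norm}
\mathcal N\asymp\Psi^{-1/2}.
\end{equation}
The next lemma shows that all the large fluctuations of $\phi$ are carried by $Y$.

\begin{lemma}\label{bounded}
If $f\in H_\Gamma^\perp$ has mean zero on $D_0$, then $\|f\|_{H^1(\cB)}\lesssim\|f\|$ for every cell $\cB$.
\end{lemma}

\begin{proof}
Let $f_v$ be the mean of $f$ on $\Sigma_v$, and let $f_e(s)$ be its mean on a cross-section of the tube $e$. Orthogonality to $H_\Gamma$ says that each $f_e$ is affine and that the currents $w_ef_e'$ satisfy Kirchhoff's law at every vertex. By the trace and Poincar\'e inequalities on the pieces, $|f_e(0)-f_{e^-}|$ and $|f_e(t_e)-f_{e^+}|$ are at most $a=C\|f\|$.

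Suppose that the ordered values $f_v$ had a gap larger than $2a$. Then every edge from the vertices below the gap to those above it would carry a strictly positive current. Such edges exist because $\Gamma$ is connected, and this contradicts Kirchhoff's law. So all the $f_v$ lie within $2a|V|$ of each other. The one for the piece containing $D_0$ is $O(\|f\|)$. Hence all $f_v$ and all $f_e(s)$ are $O(\|f\|)$, and the Poincar\'e inequality on $\cB$ concludes.
\end{proof}

In particular the Gaussian variable $\mathcal R(\psi)=\frac1{4\pi}\int R_g\psi\,d\lambda_g$ has bounded variance, since the curvature is supported in the pieces.

\subsection{Gaussian multiplicative chaos}

Let $\phi_\epsilon$ be a smooth average of $\phi$ within distance $\epsilon$ in the metric $g$, taken along $\partial\Sigma$ at boundary points. Let $a_\epsilon=1$ if $\gamma<2$ and $a_\epsilon=\sqrt{\ln(1/\epsilon)}$ if $\gamma=2$. The limits in probability
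\[
M_\phi=\lim_{\epsilon\to0}a_\epsilon\epsilon^{\gamma^2/2}e^{\gamma\phi_\epsilon}d\lambda_g,\qquad
M^\partial_\phi=\lim_{\epsilon\to0}a_\epsilon\epsilon^{\gamma^2/4}e^{\gamma\phi_\epsilon/2}d\lambda_{\partial g}
\]
exist; see \cite{RV} for $\gamma<2$ and \cite{DRSV,Pow} for $\gamma=2$. Adding a continuous function $f$ to $\phi$ multiplies them by $e^{\gamma f}$ and $e^{\gamma f/2}$. Replacing $g$ by $e^\varphi g$ has the same effect as adding $\frac Q2\varphi$. In particular $M_\phi=e^{\gamma Y}M_\psi$ and $M_\phi^\partial=e^{\gamma Y/2}M_\psi^\partial$.

For a disk $D$, the Markov property gives $\phi=\phi^D+h^D$. Here $\phi^D$ is a GFF in $D$ with zero values on the circular part of its boundary and Neumann condition on the diameter, and $h^D$ is independent of it and harmonic in $D$. In the flat coordinate of $D$, let $\xi^D$ be the bulk mass of $\frac12D$ for the field $\phi^D$. For a half-disk, let $\ell^D$ be the boundary mass of $(-\frac14,\frac14)$. The laws of these variables depend only on the type of $D$. We use the following known facts.
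\begin{itemize}
\item $\xi^D$ and $\ell^D$ have negative moments of all orders. The variable $\ell^D$, and $\xi^D$ for a full disk, have moments of every order in $(0,1)$. If $\gamma<2$, then $\ell^D$ has a moment of some order larger than $1$ \cite{RV,DRSV,Pow}.
\item For a half-disk, $\xi^D<\infty$ almost surely, for all $\gamma\le2$; see \cite{HRV} and \cite[Proposition 4.4]{Wu1}.
\end{itemize}

\begin{lemma}\label{local}
The variables $K^D=\sup_{\frac12D}|\psi-\phi^D|$ have uniformly bounded exponential moments of every order. There is $p\in(0,1)$ such that $M_\psi(\frac12D)$ and, for half-disks, $M^\partial_\psi(\frac14D)$ have uniformly bounded moments of each order in $(-\infty,p]$.
\end{lemma}

\begin{proof}
Denoting means over $D$ by a bar, we have
\[
\psi-\phi^D=(h^D-\bar\phi)+\bar\psi+(\bar Y-Y).
\]
The first term is harmonic, after reflection in the case of a half-disk. By the Poincar\'e inequality in $D$ its variance is bounded on $\frac34D$. The second term has bounded variance by Lemma \ref{bounded}. In the third term, the variance of an increment is at most twice the longitudinal distance. The Dudley and Borell inequalities give uniform Gaussian tails for $K^D$.

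Up to constants, $M_\psi(\frac12D)$ lies between $e^{-\gamma K^D}\xi^D$ and $e^{\gamma K^D}\xi^D$, and similarly on the boundary. By H\"older's inequality it remains to show that, for a half-disk, $\xi=\xi^D$ has some positive moment. Place disjoint half-disks $D_j$ of radii proportional to $j^{-2}$ in $\frac12\D_+$. The variables $\xi^{D_j}$ are independent copies of $\xi$. The harmonic part of $\phi^D$ in $D_j$ has variance $O(\ln j)$ on $\frac34D_j$, so almost surely it is bounded by $C\ln j$ on $\frac12D_j$ for large $j$. Therefore $\xi\ge j^{-C'}\xi^{D_j}$ for large $j$, with $C'$ deterministic. Since $\xi<\infty$, the second Borel--Cantelli lemma gives $\sum_j\PP(\xi>j^{C'+1})<\infty$, as required.
\end{proof}

At $\gamma=2$ the mean of $\ell^D$ is infinite, and a marked point has to be compensated by the nearby area. The next proposition does this. Its proof follows the treatment of critical insertions in \cite{DKRV2}. Bulk/boundary quotients for $\gamma<2$ are studied in \cite{Hua}.

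\begin{proposition}\label{quotient}
For a half-disk and every $\gamma\in(0,2]$, $\E[\ell^D(\xi^D)^{-1/4}]<\infty$.
\end{proposition}

\begin{proof}
For $\gamma<2$ this follows from H\"older's inequality. Let $\gamma=2$ and $\epsilon=e^{-n}/4$. For real $x$, the covariance of $\phi^D$ is $G(x,z)=2\ln\frac{|1-xz|}{|z-x|}$. So for $|x|<\frac14$ the variance of $\phi^D_\epsilon(x)$ is $2n+O(1)$. Its covariance with $\phi^D(z)$ is at least $-2\ln|z-x|-C$ when $\epsilon<|z-x|<\frac14$. Fatou's lemma and the Girsanov transform give
\[
\E[\ell^D(\xi^D)^{-1/4}]\lesssim\liminf_{n\to\infty}\sqrt n\,\sup_{|x|<1/4}\E\Big[\Big(\int_{\epsilon<|z-x|<1/4}|z-x|^{-4}M_{\phi^D}(dz)\Big)^{-1/4}\Big].
\]
Set $z=x+\frac14e^{-s+i\vartheta}$. Since $\gamma Q=4$, the last integral is a constant times the chaos mass of the flat strip $(0,n)\times(0,\pi)$ for the transported field.

Let $B_s$ be the mean of this field on the section at $s$, minus its mean on the section at $0$. Then $B$ is a Brownian motion of variance $2$, independent of $\phi^D-B$. The argument of Lemma \ref{local} shows that the masses $\xi_k$ of the unit rectangles for the field $\phi^D-B$ have uniformly bounded negative moments. Keep only the rectangle that realizes $m_n=\max_{0\le k<n}\min_{[k,k+1]}B$. Its index depends only on $B$, so the expectation is $\lesssim\E[e^{-m_n/2}]$. This is $\lesssim n^{-1/2}$ by Lemma \ref{upperBM}.
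\end{proof}

\section{Liouville quantum field theory}\label{sec3}

\subsection{Defining the partition function}

Let $A=M_\phi(\Sigma)$ and $L_i=M^\partial_\phi(\partial_i\Sigma)$. Let $\Z_{GFF}=(\det'\Delta_g/\lambda_g(\Sigma))^{-1/2}$, where $\Delta_g\ge0$ is the Neumann Laplacian and the determinant is zeta-regularized. The meaning of \eqref{formal} is
\begin{equation}\label{Pi}
\Pi=\Z_{GFF}\int_\R dc\;\E\Big[\prod_{i\in I}L_i\,\exp\Big(-\frac Q{4\pi}\int_\Sigma R_g\phi\,d\lambda_g-\mu A-\sum_i\mu_iL_i\Big)\Big].
\end{equation}
By the Girsanov transform, a factor $L_i$ is the same as a boundary insertion of weight $\gamma$ integrated over $\partial_i\Sigma$.

We recall the Weyl anomaly \cite{Rem,GRV,Wu1}. Let $\mathcal S=\frac1{96\pi}\int(|\partial^g\varphi|^2+2R_g\varphi)d\lambda_g$. When $g$ is replaced by $e^\varphi g$, the factor $\Z_{GFF}$ is multiplied by $e^{\mathcal S}$. The change in the curvature term shifts $\phi$ by $-\frac Q2\varphi$, which cancels the change in $A$ and $L_i$ and leaves a factor $e^{6Q^2\mathcal S}$. So $\Pi$ is multiplied by $e^{(1+6Q^2)\mathcal S}$. Orientability plays no role here.

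In a region, \eqref{split} gives $\Pi=\Z_{GFF}W/\mathcal N$, where
\begin{equation}\label{W}
W=\int\mathbf Q(dY)\,e^{-Q\sum_v\chi_vy_v}\,\mathcal E(Y),\qquad
\mathcal E(Y)=\E_\psi\Big[e^{-Q\mathcal R(\psi)}\prod_{i\in I}L_i\;e^{-\mu A-\sum_i\mu_iL_i}\Big].
\end{equation}
On the thin annulus we make one change. We fix $i_0\in I$, and in the product over $I$ we replace $L_{i_0}$ by the mass of the part of $\partial_{i_0}\Sigma$ that lies in the rectangle. By rotation invariance we then have $\Pi\asymp t\,\Z_{GFF}W/\mathcal N$.

\subsection{Localizing the marked points}\label{refine}

Choose for each $i\in I$ a half-disk $D_i$ on $\partial_i\Sigma$. On the thin annulus we require $D_{i_0}$ to meet the rectangle. Define $W^{\mathbf D}$ and $\mathcal E^{\mathbf D}$ by replacing the product over $I$ in \eqref{W} by $\prod_{i\in I}M_\phi^\partial(\frac14D_i)$. Then $W\le\sum_{\mathbf D}W^{\mathbf D}$.

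We refine the decomposition of $\Sigma$ so that each $D_i$ lies in a piece. A strip meets at most two of the $D_i$. Remove from it the cross-sections within distance $1$ of these half-disks, and then any remaining segment of length less than $3$. A removed part that touches an end of the strip is added to the adjacent piece. Any other removed part becomes a new flat piece, which has $\chi_v=0$ and contains some $D_i$. In this way a strip of length $t$ is replaced by one, two or three strips, each of length at least $3$, with total length $t-O(1)$. We note three consequences.
\begin{itemize}
\item The estimates of section \ref{sec2} hold uniformly for the refined decomposition.
\item $\Psi$ is invariant under subdivision of an edge, so $\Psi$ and $\mathcal N$ change by bounded factors. Since $W^{\mathbf D}/\mathcal N$ does not depend on the decomposition, $W^{\mathbf D}$ also changes by a bounded factor.
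\item There are finitely many refined graphs. The refined graph and the integer parts of its lengths determine $\mathbf D$ up to boundedly many choices.
\end{itemize}

In the refined decomposition, let $n_v$ be the number of the $D_i$ in $\Sigma_v$. Let $V_J$ be the set of pieces that meet $\bigcup_{j\in J}\partial_j\Sigma$, and put $m=\max_\cB\min_\cB Y$, the maximum being over all cells.

\begin{lemma}\label{average}
Let $N>0$.
\begin{enumerate}
\item If $\mu>0$, then $\mathcal E^{\mathbf D}(Y)\lesssim\exp\big(\frac\gamma4\sum_vn_vy_v-Nm^+\big)$.
\item If $\gamma<2$, then uniformly in $\mu\in[0,1]$, with $u=\frac1\gamma\ln\frac1\mu\in[0,\infty]$,
\[
\mathcal E^{\mathbf D}(Y)\lesssim\exp\Big(\frac\gamma2\sum_vn_vy_v-N\sum_{v\in V_J}y_v^+-N\sum_{v}(y_v-u)^+\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A function supported in a piece is orthogonal to $H_\Gamma$. Hence $\psi=\psi'+\sum_{i\in I}\phi^{D_i}$ with independent terms, and each $K^{D_i}$ is a function of $\psi'$.

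For the first bound, take a cell that realizes $m$, and in it a disk $D_*$ at distance more than $r_0$ from $\partial\Sigma$. This choice depends only on $Y$. The mass $\xi_*=M_\psi(\frac12D_*)$ is a function of $\psi'$. With $N'=N/\gamma$ we have
\[
e^{-\mu A}\lesssim A^{-|I|/4}\min(1,A^{-N'})\le\prod_{i\in I}M_\phi(\tfrac12D_i)^{-1/4}\;e^{-Nm^+}(1+\xi_*^{-N'}).
\]
Since $Y$ is constant on each $D_i$, independence bounds $\mathcal E^{\mathbf D}(Y)$ by the claimed exponential times a constant multiple of
\[
\E\Big[e^{-Q\mathcal R(\psi')}(1+\xi_*^{-N'})\prod_{i\in I}e^{\gamma K^{D_i}}\Big]\;
\prod_{i\in I}\E\Big[e^{-Q\mathcal R(\phi^{D_i})}\,\ell^{D_i}(\xi^{D_i})^{-1/4}\Big].
\]
The first expectation is bounded by Lemma \ref{local} and H\"older's inequality. In each of the others, the Girsanov transform removes the curvature term and shifts $\phi^{D_i}$ by a uniformly bounded function. Proposition \ref{quotient} then applies.

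For the second bound, use $e^{-x}\lesssim\min(1,x^{-N'})$, with $N'$ large, for $x=\mu M_\phi(\Sigma_v)$ for every $v$, and for $x=\sum_j\mu_jM^\partial_\phi(\Sigma_v\cap\partial_j\Sigma)$ for $v\in V_J$. This extracts the claimed exponential. What remains is at most $\prod_i\ell^{D_i}$ times a variable with bounded moments of all orders, by Lemma \ref{local}. The $\ell^{D_i}$ are independent and have a moment of order larger than $1$, so H\"older's inequality concludes.
\end{proof}

\subsection{Behavior at the boundary of moduli space}

\begin{theorem}\label{twosided}
Let $\gamma\in(0,2]$ and $\mu>0$. In every region, $W\asymp\prod_{e\in E}t_e^{-\theta_e}$.
\end{theorem}

\begin{proof}
\textbf{Step 1: upper bound.} Fix $\mathbf D$ and work in the refined decomposition. The number $a_v=-Q\chi_v+\frac\gamma4n_v$ is zero on free caps. It is positive on every other piece, because such a piece has $\chi_v<0$ or contains some $D_i$.

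Let $\vec e$ be an end of a tube $e$ that is attached to a non-free piece. Let $m_{\vec e}$ be the maximum of $\min_\cB Y$ over the first $\lfloor t_e/3\rfloor$ unit segments from that end. Then $m^+\ge m_{\vec e}$, and also $m^+\ge y_v^+$ for all $v$. So for any $N'$ and $\epsilon\in(0,1)$, Lemma \ref{average} with $N$ large gives
\[
e^{-Q\sum\chi_vy_v}\mathcal E^{\mathbf D}(Y)\lesssim\prod_{v\text{ not free}}e^{a_vy_v-N'y_v^+}\prod_{\vec e}e^{-\epsilon m_{\vec e}}.
\]
We integrate over the tubes one at a time. If $e$ joins a non-free piece of height $y$ to a free cap, integrating over the height of the cap turns the bridge into a Brownian motion. By Lemma \ref{upperBM} the tube contributes $\lesssim e^{-\epsilon y}t_e^{-1/2}$. If $e$ joins non-free pieces of heights $y$ and $y'$, we bound the heat kernel across its middle part by $Ct_e^{-1/2}$. The two outer parts are then independent Brownian motions, and the tube contributes $\lesssim e^{-\epsilon(y+y')}t_e^{-3/2}$.

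We are left with the integrals $\int_\R e^{(a_v-\epsilon\deg v)y-N'y^+}dy$, which are finite for $\epsilon$ small and $N'$ large. Thus $W^{\mathbf D}\lesssim\prod t_e^{-\theta_e}$, the product being over the refined edges. Only strips are subdivided, and they have $\theta_e=\frac32$. The convolution of $(1+k)^{-3/2}$ with itself is $\lesssim(1+k)^{-3/2}$, so summing over $\mathbf D$ gives the upper bound.

\textbf{Step 2: lower bound.} We use the original decomposition. Let $d$ be the longitudinal distance to the nearest non-free piece. Restrict \eqref{W} to the event that $y_v\in[-1,0]$ on all non-free pieces and $Y\le1-\delta d^{1/4}$ in all tubes. By Lemma \ref{lowerBM}, for $\delta$ small this event has $\mathbf Q$-measure $\gtrsim\prod_et_e^{-\theta_e}$. On it we have $e^{-Q\sum\chi_vy_v}\asymp1$ and, for some $\delta'>0$,
\[
A+\sum_iL_i\lesssim\Xi:=\sum_\cB e^{-\delta'd(\cB)^{1/4}}\big(M_\psi(\cB)+M^\partial_\psi(\cB)\big),
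\]
where $d(\cB)$ is the minimum of $d$ on $\cB$. Lemma \ref{local} and the subadditivity of $x\mapsto x^p$ give $\E[\Xi^p]\lesssim1$.

Each marked boundary component meets a non-free piece. So each factor in the product over $I$ is $\gtrsim M^\partial_\psi(\frac14D)$ for a fixed half-disk $D$ in that piece. With probability at least $\frac12$, these masses are bounded below while $\Xi$ and $|\mathcal R(\psi)|$ are bounded above, all by uniform constants. Hence $\mathcal E(Y)\gtrsim1$ on our event.
\end{proof}

\section{Liouville quantum gravity}\label{sec4}

\subsection{Convergence of the partition function}

The measure $\Z_{Ghost}D\tau$ is defined in section \ref{ghost}. It has central charge $-26$. Since $c_m+(1+6Q^2)-26=0$, the integrand of \eqref{ZLQG} is Weyl invariant, and we may compute it in the metrics of section \ref{geom}. Put
\[
\kappa=Q-\gamma=\frac2\gamma-\frac\gamma2,\qquad\text{so that}\qquad\kappa^2=\frac{1-c_m}6 .
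\]
Combining \eqref{norm} with Propositions \ref{detprop} and \ref{ghostprop}, we get in every region
\begin{equation}\label{master}
\Z_{Ghost}\Z_{Matter}\,\Pi\,D\tau\;\asymp\;\Psi^{-c_m/2}\prod_ee^{-\kappa^2w_et_e/2}\;W\,dt\,d\zeta ,
\end{equation}
with constants independent of $\mu$. On the thin annulus, the factor $t$ in $\Pi$ cancels the factor $1/t$ in the ghost measure. Theorem \ref{twosided} now gives the following.

\begin{theorem}\label{density}
Let $\gamma\in(0,2]$ and $\mu>0$. In every region,
\[
\Z_{Ghost}\Z_{Matter}\,\Pi\,D\tau\;\asymp\;\Psi^{-c_m/2}\prod_{e\in E}t_e^{-\theta_e}\,e^{-(1-c_m)w_et_e/12}\;dt\,d\zeta .
\]
\end{theorem}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\Sigma$ be an annulus with $I\ne\emptyset$, or a bordered or non-orientable compact connected surface with $\chi<0$. Let $\gamma\in(0,2]$, let $\mu,\mu_1,\dots,\mu_b\ge0$ be not all zero, and define $\nu$ by \eqref{nu}.
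\begin{enumerate}
\item If $\mu>0$ and $\gamma<2$, then $\Z_{LQG}<\infty$. If $\mu>0$ and $\gamma=2$, then $\Z_{LQG}<\infty$ if and only if $\Sigma$ is orientable and $I=\{1,\dots,b\}$.
\item If $\mu=0$, then $\Z_{LQG}<\infty$ if and only if $\nu<0$.
\item If $\gamma<2$ and the $\mu_i$ are fixed, then $\ln\Z_{LQG}/\ln(1/\mu)\to\max(\nu,0)$ as $\mu\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: $\mu>0$.} We integrate the estimate of Theorem \ref{density}, noting that $1\le\Psi\lesssim\prod_et_e$. For $\gamma<2$ the exponential factors ensure convergence. Let $\gamma=2$, so that $c_m=1$. If $\Sigma$ is orientable and all its boundary components are marked, no region has a free cap. Then all $\theta_e$ equal $\frac32$ and the integral converges. Otherwise we can pinch an unmarked boundary component or a one-sided simple closed curve. This gives a region with a single tube, ending on a free cap. There $\Psi=1$, and $\int^\infty t^{-1/2}dt=\infty$. This proves (1).

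\textbf{Step 2: upper bounds for $\mu\in[0,1]$.} For $\gamma=2$ we have $\nu=\frac12|I\setminus J|-\chi\ge0$, so in this step we may assume $\gamma<2$. Fix $\kappa'\in(0,\kappa)$. Since $y^2/2t+\kappa'^2t/2\ge\kappa'|y|$, there is $\delta>0$ such that for $t\ge3$
\[
t^{|c_m|/2}e^{-\kappa^2w_et/2}p_e(t;y)\lesssim e^{-\delta t}e^{-\kappa'w_e|y|}.
\]
Insert the second bound of Lemma \ref{average} into \eqref{master}, and apply this inequality to each refined edge. The factors $e^{-\delta t_e}$ make the sum over $\mathbf D$ and the integral over $t$ converge. So $\Z_{LQG}$ is bounded by a constant times a finite sum, over refined graphs, of the integrals
\begin{equation}\label{tropical}
\int_{\R^V}\exp\Big(F(y)-N\sum_v(y_v-u)^+\Big)dy,
\end{equation}
where
\[
F(y)=\sum_va_vy_v-\kappa'\sum_ew_e|y_{e^+}-y_{e^-}|-N\sum_{v\in V_J}y_v^+,\qquad a_v=-Q\chi_v+\frac\gamma2n_v\ge0 .
\]
Decomposing $y$ into its level sets gives
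\begin{equation}\label{levels}
F(y)=F(-y^-)+\int_0^\infty F(\mathbf 1_{\{y>r\}})\,dr .
\end{equation}
The graph is connected and $\sum_va_v=-Q\chi+\frac\gamma2|I|>0$. Hence $F(-y^-)\le-\delta'\max_vy_v^-$ for some $\delta'>0$. For the second term, we claim that every non-empty $S\subset V\setminus V_J$ satisfies
\begin{equation}\label{cut}
\sum_{v\in S}a_v\le\gamma\nu+\kappa\sum_{e\in\partial S}w_e ,
\end{equation}
where $\partial S$ is the set of edges with exactly one end in $S$.

To see this, let $\cK$ be a connected component of the graph induced on $V\setminus S$. Let $\Sigma_\cK$ be the union of its pieces and tubes, and put $\chi_\cK=\sum_{v\in\cK}\chi_v\le0$. Suppose that $\cK$ is joined to $S$ by $k$ cylinders and $l$ strips. Then $k+l\ge1$ and $\chi_\cK=\chi(\Sigma_\cK)-l/2$. Since $S$ avoids $V_J$, each $\partial_j\Sigma$ with $j\in J$ is a full boundary circle of exactly one $\Sigma_\cK$. Let $j_\cK$ count those of $\Sigma_\cK$. Filling them with disks gives a connected surface that still has a boundary, so its Euler characteristic is at most $1$. Therefore
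\[
\chi_\cK+j_\cK\le1-\frac l2\le k+\frac l2 .
\]
The pieces in $S$ contain at most $|I\setminus J|$ marked points. Moreover $\gamma\nu=-Q\chi+\frac\gamma2|I\setminus J|-\kappa|J|$, and $Q\chi_\cK\le\kappa\chi_\cK$. Hence
\[
\sum_{v\in S}a_v\le-Q\chi+\frac\gamma2|I\setminus J|+Q\sum_\cK\chi_\cK\le\gamma\nu+\kappa\sum_\cK(\chi_\cK+j_\cK)\le\gamma\nu+\kappa\sum_{e\in\partial S}w_e,
\]
which is \eqref{cut}.

Given $\epsilon>0$, take $\kappa'$ close to $\kappa$ and $N$ large. Then $F(\mathbf 1_S)\le\gamma\nu+\epsilon$ for every non-empty $S$. This follows from \eqref{cut} if $S$ avoids $V_J$, and from the choice of $N$ otherwise. By \eqref{levels},
\[
F(y)\le-\delta'\max_vy_v^-+(\gamma\nu+\epsilon)\max_vy_v^+ .
\]
If $\nu<0$, then \eqref{tropical} is finite for $u=\infty$, that is for $\mu=0$. For any $\nu$, it is $\lesssim(1+u)^{|V|}e^{(\gamma\nu+\epsilon)^+u}$. This proves the upper bounds in (2) and (3).

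\textbf{Step 3: divergence for $\mu=0$.} Here $J\neq\emptyset$. Assume $\nu\ge0$. Suppose first that $\Sigma$ is an annulus with $|J|=2$, which forces $\gamma=2$. In the region of large $\tau$, restrict the heights of both caps to $[-1,0]$. Then $\mathcal E\gtrsim1$ by Lemma \ref{local}, so $W\gtrsim t^{-1/2}$ and \eqref{master} is not integrable.

In all other cases, pinch exactly the components $\partial_j\Sigma$ with $j\in J$. This gives a region in which a central piece of height $y_0$ is joined by cylinders to $|J|$ caps. For the annulus the central piece is the other cap. The graph is a tree, so $\Psi=1$. Restrict the heights of the $|J|$ caps to $[-1,0]$. Lemma \ref{local} gives
\begin{equation}\label{star}
e^{-Q\sum\chi_vy_v}\mathcal E(Y)\gtrsim e^{(-Q\chi+\frac\gamma2|I\setminus J|)y_0}=e^{(\gamma\nu+\kappa|J|)y_0}.
\end{equation}
Each cylinder contributes $\int_{t_0}^\infty e^{-\kappa^2t/2}p_e(t;y_0+O(1))\,dt$. This is infinite if $\kappa=0$. If $\kappa>0$ and $y_0$ is large, the range $|t-y_0/\kappa|\le\sqrt{y_0}$ alone contributes $\gtrsim e^{-\kappa y_0}$. So $\Z_{LQG}\gtrsim\int^\infty e^{\gamma\nu y_0}dy_0=\infty$, which completes the proof of (2).

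\textbf{Step 4: lower bound as $\mu\to0$.} If $\nu\le0$, it suffices to note that $\Z_{LQG}$ is positive and decreasing in $\mu$. If $J=\emptyset$, a shift of $c$ in \eqref{Pi} shows that $\Z_{LQG}$ is proportional to $\mu^{-\nu}$. In the remaining case we use the star of Step 3, with $u'=(1-\epsilon)u$. We keep only $y_0\in[u'-1,u']$, lengths with $|t_e-y_0/\kappa|\le\sqrt{y_0}$, and bridges that stay below $u'+1$. By the reflection principle, the last condition has probability $\gtrsim1$. Then
\[
\mu A\lesssim e^{-\gamma\epsilon u}M_\psi(\Sigma),\qquad\E[M_\psi(\Sigma)^p]\lesssim u .
\]
So $\mu A\le1$ with $\psi$-probability tending to $1$, and \eqref{star} still holds. It follows that $\Z_{LQG}\gtrsim e^{\gamma\nu u'}=\mu^{-(1-\epsilon)\nu}$, which completes the proof of (3).
\end{proof}

\subsection{Law of the random moduli}

Whenever $\Z_{LQG}<\infty$, dividing the integrands of \eqref{ZLQG} and \eqref{Pi} by it defines a joint probability law for the conformal structure and the two Liouville measures. For $\mu>0$, Theorem \ref{density} gives the density of the conformal structure up to bounded factors.

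On the annulus the three regions can be combined. With $\eta$ as in \eqref{eta} below, for $\mu>0$ the integrand is comparable on all of $(1,\infty)$ to
\[
\eta(\tau)^{1-c_m}\,(1+\ln\tau)^{-\theta}\,\frac{d\tau}\tau,
\]
where $\theta=\frac12$ if one boundary is marked and $\theta=\frac32$ if both are. The partition function of \cite{Rem} is the sum of the cases $I=\{1\}$ and $I=\{2\}$, with $\mu_1=\mu_2=\mu_\partial$. By Theorem \ref{main}, for any $(\mu,\mu_\partial)\ne(0,0)$ it is finite exactly when $\gamma<2$.

\subsection{Comparison with random maps}

Let $\Sigma$ be orientable of genus $h$, and let all $\mu_i$ be positive. Then
\[
\nu=b+(h-1)\Big(1+\frac4{\gamma^2}\Big),
\]
which is the exponent predicted by KPZ scaling \cite{KPZ} for a closed surface with $b$ marked points. Indeed, Steps 2 to 4 show that for $\nu>0$ the leading power of $\mu$ comes from surfaces whose boundaries are pinched to points. At $\mu=0$ the theory exists only for $h=0$ and $b<1+4/\gamma^2$.

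For pure gravity, $\gamma=\sqrt{8/3}$ and $\nu=b+\frac52(h-1)$. For $b=1$ this matches the factor $n^{5(h-1)/2}$ in the number of rooted maps of genus $h$ with $n$ edges \cite{BC}. This supports the conjectures of \cite{Rem,GRV} on scaling limits, but does not prove them.

\section{Appendix}

\subsection{Estimates on Brownian motion}

Let $B$ be a Brownian motion of variance $1$ or $2$ per unit time, with heat kernel $p$. Put $m_n=\max_{0\le k<n}\min_{[k,k+1]}B$.

\begin{lemma}\label{upperBM}
For every $\lambda>0$ and $n\ge1$, $\E_y[e^{-\lambda m_n}]\le C_\lambda e^{-\lambda y}n^{-1/2}$.
\end{lemma}

\begin{proof}
We may take $y=0$. We use the ballot estimates for the Gaussian random walk (see \cite[Section 2]{AS}): for $x\ge0$,
\[
\PP\big(\min_{j\le k}B_j\ge-x\big)\lesssim\frac{1+x}{(1+k)^{1/2}},\qquad
\PP\big(\min_{j\le k}B_j\ge0,\ B_k\in[x,x+1]\big)\lesssim\frac{1+x}{(1+k)^{3/2}} ,
\]
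where $j$ is an integer. Let $O_k=\max_{[k,k+1]}|B-B_k|$, so that $m_n\ge B_k-O_k$ for each $k<n$. Decompose according to the index $k$ at which $B_0,\dots,B_{n-1}$ is largest, and reverse time before $k$. This gives
\[
\E[e^{-\lambda m_n}]\le\sum_{k<n}\E\big[e^{-\lambda B_k};\min_{j\le k}B_j\ge0\big]\;\E\big[e^{\lambda O_0};\max_{j<n-k}B_j\le0\big].
\]
The first factor is $\lesssim(1+k)^{-3/2}$. By the Markov property at time $1$, the second is $\lesssim(n-k)^{-1/2}$. The sum is $\lesssim n^{-1/2}$.
\end{proof}

\begin{lemma}\label{lowerBM}
There is $\delta>0$ such that, for $t\ge3$ and $y,y'\in[-1,0]$,
\begin{gather*}
\PP_y\big(B_s\le1-\delta s^{1/4}\text{ for }s\le t\big)\gtrsim t^{-1/2},\\
p(t;y'-y)\,\PP_y\big(B_s\le1-\delta\min(s,t-s)^{1/4}\text{ for }s\le t\;\big|\;B_t=y'\big)\gtrsim t^{-3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\rho=1-B$, which starts in $[1,2]$. For $T\ge1$ consider the event
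\[
\mathcal A_T=\{\rho_s\ge\delta s^{1/4}\text{ for }s\le T,\ \ \delta\sqrt T\le\rho_T\le\sqrt T/\delta\}.
\]
A three-dimensional Bessel process never hits $0$ and grows faster than $s^{1/4}$. So for $\delta$ small it gives $\mathcal A_T$ probability at least $\frac12$, uniformly in $T$ and in the starting point. The law of $\rho$ killed at $0$ has density $\rho_0/\rho_T$ with respect to the Bessel law. Hence $\PP_y(\mathcal A_T)\gtrsim T^{-1/2}$, which proves the first bound.

For the second, impose $\mathcal A_{t/3}$ from both ends. On the middle third use the heat kernel of $\rho$ killed at level $\frac\delta2\sqrt{t/3}$. By scaling it is $\gtrsim t^{-1/2}$ between the relevant endpoints. Decreasing $\delta$ gives the claim.
\end{proof}

\subsection{Asymptotics of $\Z_{GFF}$}

We use the notation
\begin{equation}\label{eta}
\eta(x)=x^{-1/12}\prod_{n\ge1}(1-x^{-2n}).
\end{equation}

\begin{proposition}\label{detprop}
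In every region, $\Z_{GFF}\asymp\Psi^{-1/2}\prod_ee^{w_et_e/12}$. The same holds for the closed surface $\hat\Sigma$, with its own graph and lengths.
\end{proposition}

\begin{proof}
We use a relative form of the gluing argument of Burghelea, Friedlander and Kappeler \cite{BFK}. Assume that there is at least one tube, since otherwise the claim follows from compactness. Let $\cC$ be the union of the end sections of the tubes. Let $\Delta_t$ be the Laplacian for the lengths $t$, and let $\Delta_t^\cC$ have an additional Dirichlet condition on $\cC$. These are the even parts of operators on the double, so the corners cause no difficulty. The index $1$ refers to the surface with the same pieces and twists and with all lengths equal to $1$. It ranges over a compact family.

For $z>0$, let $\mathcal P_t(z)$ extend a function on $\cC$ to a solution of $(\Delta+z)f=0$ off $\cC$. Let $\Lambda_t(z)$ be the Dirichlet-to-Neumann operator on $L^2(\cC)$, whose quadratic form is $\int(|\partial f|^2+zf^2)$ evaluated on this extension. A tube contributes to it, in the Fourier mode $n$, the matrix
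\begin{equation}\label{DN}
\omega\begin{pmatrix}\coth\omega t_e&-1/\sinh\omega t_e\\-1/\sinh\omega t_e&\coth\omega t_e\end{pmatrix},\qquad\omega=\sqrt{n^2+z}.
\end{equation}
So $\Lambda_t-\Lambda_1$ is trace class. We claim that
\begin{equation}\label{BFKrel}
\frac{\det(\Delta_t+z)}{\det(\Delta^\cC_t+z)}\cdot\frac{\det(\Delta^\cC_1+z)}{\det(\Delta_1+z)}=\det\big(\Lambda_t(z)\Lambda_1(z)^{-1}\big),
\end{equation}
with a Fredholm determinant on the right. Indeed,
\[
(\Delta_t+z)^{-1}-(\Delta_t^\cC+z)^{-1}=\mathcal P_t\Lambda_t^{-1}\mathcal P_t^*,\qquad\partial_z\Lambda_t=\mathcal P_t^*\mathcal P_t .
\]
So both sides have logarithmic derivative $\operatorname{Tr}(\Lambda_t^{-1}\partial_z\Lambda_t-\Lambda_1^{-1}\partial_z\Lambda_1)$. Both sides also tend to $1$ as $z\to\infty$. For the right side this follows from \eqref{DN}. For the left side, the two surfaces agree near $\cC$, so the alternating sum of the four heat traces vanishes to infinite order at time $0$.

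Split $L^2(\cC)$ into the locally constant functions and their orthogonal complement. Let $\Lambda_t^\perp$ be the compression of $\Lambda_t$ to the complement, and let $\Theta_t$ be the Schur complement, a finite matrix acting on the locally constant functions. The right side of \eqref{BFKrel} equals
\[
\det\big(\Lambda_t^\perp(\Lambda_1^\perp)^{-1}\big)\,\det\Theta_t/\det\Theta_1 .
\]
By \eqref{DN}, for $z\in[0,1]$ both compressions are at least $\tanh\frac12$, and their difference has bounded trace norm. So the first factor is $\asymp1$. The kernel of $\Theta_t(0)$ consists of the constants. The corresponding eigenvalue of $\Theta_t(z)$ is $z\lambda_g(\Sigma)/|\cC|+O(z^2)$, where $|\cC|$ is the length of $\cC$. Letting $z\to0$ in \eqref{BFKrel} we find
\[
\frac{\det'\Delta_t}{\lambda_g(\Sigma)}\asymp\det\Delta_t^\cC\;\det{}'\Theta_t(0).
\]

The form of $\Theta_t(0)$ is the least Dirichlet energy of a function with prescribed means $f_{\vec e}$ on the end sections. It is comparable to
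\[
\sum_e\frac{(\text{difference of the two means on }e)^2}{t_e}+\sum_v\ \sum_{\vec e,\,\vec e\,'\text{ at }v}(f_{\vec e}-f_{\vec e\,'})^2 .
\]
For the lower bound use Cauchy--Schwarz in the tubes and the trace and Poincar\'e inequalities in the pieces. For the upper bound use a function that is affine in the tubes. Comparable forms have comparable eigenvalues. Since all $t_e\ge1$, the matrix-tree theorem gives $\det'\Theta_t(0)\asymp\sum_T\prod_{e\in T}t_e^{-1}$.

Finally, $\det\Delta_t^\cC$ is a product over pieces and tubes, and the pieces contribute $\asymp1$. The Dirichlet determinant of a cylinder is $\frac t\pi\eta(e^t)^2$, by separation of variables. Two copies of the spectrum of a strip make up the spectra of that cylinder and of an interval, whose determinant is $2t$. In both cases the tube contributes $\asymp t_ee^{-w_et_e/6}$. Thus $\Z_{GFF}^{-2}\asymp\Psi\prod_ee^{-w_et_e/6}$.
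\end{proof}

\subsection{Asymptotics of $\Z_{Ghost}$}\label{ghost}

For $\chi<0$, let $P_g$ be the conformal Killing operator, which maps a vector field to the trace-free part of the Lie derivative of $g$ along it. Following \cite{Alv}, we let it act on the $\sigma$-invariant vector fields of $\hat\Sigma$. The tangent space of $\mathcal M$ is the invariant part of $\ker P_g^*$. We let $D\tau$ be the volume form of its $L^2(g)$ norm, and we put $\Z_{Ghost}=\det(P_g^*P_g)^{1/2}$. For the flat annulus of circumference $2\pi$ and length $\ln\tau$, the ghost measure is $\Z_{Ghost}D\tau=\eta(\tau)^2d\tau/\tau$ up to a constant \cite{Mar,Rem}.

\begin{proposition}\label{ghostprop}
In every region, $\Z_{Ghost}D\tau\asymp\prod_ee^{-w_et_e/6}\,dt\,d\zeta$, except on the thin annulus, where the right side must be divided by $t$.
\end{proposition}

\begin{proof}
For the annulus this follows from the explicit formula. In the thin region, the modular transformation of $\eta$ gives $\eta(\tau)\asymp t^{1/2}e^{-t/24}$, and $d\tau\asymp t^{-2}dt$.

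Let $\chi<0$, and consider first the closed surface $\hat\Sigma$ with complex plumbing coordinates $(\zeta,q)$. We use the theorem of Belavin and Knizhnik \cite{BK,BM,Bost}, together with the fact that the Mumford form has a double pole along the nodal locus \cite{Mum,BK}; see also \cite{Wol}. These results say the following. Let $(\omega_k)$ be a holomorphic frame of abelian differentials that extends to a frame of dualizing differentials on the nodal curves. Then, in any conformal metric,
\[
\Z_{Ghost}(\hat\Sigma)\,\Z_{GFF}(\hat\Sigma)^{26}\,D\hat\tau=|f|^2\,\det\big(\langle\omega_k,\omega_l\rangle\big)^{-13}\prod_j\frac{d^2q_j}{|q_j|^4}\;d\zeta\,d\bar\zeta ,
\]
where $f$ is holomorphic and does not vanish on the plumbing polydisk.

Let $\hat t_j=\ln(1/|q_j|)$, and let $\hat\Psi$ be the spanning tree polynomial of the graph of $\hat\Sigma$. Choose the frame so that the periods $r_j(x)$ of $\sum_kx_k\omega_k$ around the necks do not depend on $(\zeta,q)$. They range over the cycle space of the graph. In the $j$-th neck the differential is $\big(r_j(x)/2\pi i+O(|x|(|z|+|z'|))\big)dz/z$. Hence its squared norm is comparable to $|x|^2+\sum_j\hat t_j|r_j(x)|^2$. The matrix-tree theorem then shows that the Gram determinant is $\asymp\hat\Psi$. By Proposition \ref{detprop} the powers of $\hat\Psi$ cancel. So in the coordinates $(\zeta,\ln q)$, the ghost measure of $\hat\Sigma$ has density
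\[
\asymp\prod_je^{2\hat t_j-26\hat t_j/12}=\prod_je^{-\hat t_j/6}.
\]

We now restrict to the $\sigma$-invariant parameters. The complex structure commutes with $P_g$, and it exchanges invariant and anti-invariant fields isometrically. So $\det(P_g^*P_g)$ on $\hat\Sigma$ is the square of its value on $\Sigma$. For the same reason, the tangent space for $\hat\Sigma$ is the orthogonal sum of two isometric copies of the tangent space of $\mathcal M$. The ghost density of $\Sigma$ is therefore a constant times the square root of that of $\hat\Sigma$. This also shows that it inherits the central charge $-26$. In each of the three cases of section \ref{geom}, the nodes corresponding to a tube $e$ contribute $2w_et_e+O(1)$ to $\sum_j\hat t_j$. The proposition follows.
\end{proof}

\end{document}
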